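# Stable vacua of higher-dimensional geometric σ-models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaluza–Klein geometric σ-models have a prescribed vacuum $M^4\times B^d$, no cosmological constant and massless gauge fields, but their stability has remained an open problem. We diagonalize the quadratic action without averaging or truncation, and with no symmetry or Einstein condition on $B^d$. The known model turns out to be unstable on every Einstein manifold that is not Ricci-flat. One additional potential term stabilizes every closed $B^d$ of positive Ricci curvature, whereas a single negative Ricci direction gives kinetic terms of the wrong sign for any potential. Using derivative couplings, we obtain a second model which is linearly stable for every closed Riemannian manifold. In both stable models, the only massless fields are the graviton and the gauge fields of the isometry group.

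## 1. Introduction

A Kaluza–Klein vacuum should be flat in four dimensions, give massless gauge fields for the isometries of the internal space, and be stable. For a curved internal space, these requirements are hard to meet together. The scalar-induced compactification of Omero and Percacci, and of Gell-Mann and Zwiebach [1], meets the first but not the second. Using his geometric σ-models [2], Vasilić [3] found a Lagrangian which meets both. He obtained its effective theory by averaging the linearized equations over a homogeneous Einstein space. In a later paper [4], he found negative modes on all the group manifolds $SO(n)$, and left the stability of coset spaces, in particular spheres, as an open problem.

Other mechanisms are known to work for special internal spaces. The Einstein–Maxwell vacuum $M^4\times S^2$ is stable [5], but its flux analogue $M^4\times S^d$ is unstable for $d\ge4$ [6]. Complete spectra of flux compactifications are known for Einstein manifolds and their products [7]. The stabilization of scale factors has been studied with various kinds of matter [8], and recently on irreducible symmetric spaces in Lovelock gravity [9]. We know of no construction which stabilizes all the modes of a freely chosen internal metric. Our purpose is to give one.

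We call a vacuum *stable* if an invertible linear change of fields brings the complete quadratic action to a sum of Fierz–Pauli, Maxwell or Proca, and Klein–Gordon actions with the standard signs and $m^2\ge0$. The change and its inverse must be polynomial in $\partial_\mu$. Auxiliary fields which vanish by their algebraic equations are allowed. We call the vacuum *strictly stable* if, in addition, the mass spectrum is discrete and the massless fields are one graviton and one gauge field for each independent Killing vector.

Let $B^d$, $d\ge2$, be a smooth, closed, connected Riemannian manifold. We shall prove the following.

**(A)** If $B^d$ has positive Ricci curvature, the model of [3] supplemented by one potential term, equation (2), is strictly stable for all sufficiently large values of the new coupling.

**(B)** For any choice of the potential, the kinetic form of the scalars which do not mix with vectors is non-negative if and only if the Ricci curvature of $B^d$ is non-negative.

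**(C)** The model with derivative couplings, equation (3), is strictly stable for every $B^d$.

**(D)** The unmodified model of [3] has tachyons with arbitrarily negative $m^2$ on every Einstein manifold that is not Ricci-flat. For these spaces, the question of [4] has a negative answer.

Section 2 defines the two models. Their spin-2 fields are separated in section 3, and their vectors in section 4. The scalars are treated in section 5, which completes (A) and (C). Section 6 proves (B). In section 7, we find the exact spectrum on Einstein manifolds and prove (D). General covariance is restored in section 8, and section 9 discusses the limits of the results.

## 2. Lagrangians

We use the signature $(-,+,\dots,+)$, and the curvature convention in which spheres have positive Ricci tensor. The latter is opposite to that of [3, 4]. With $X^M=(x^\mu,y^m)$, the metric is written as

$$
ds^2=g_{\mu\nu}dx^\mu dx^\nu+u_{mn}(dy^m+B^m_\mu dx^\mu)(dy^n+B^n_\nu dx^\nu),\tag{1}
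$$

where $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$ and $u_{mn}=\phi_{mn}+\varphi_{mn}$. All the fields depend on both $x$ and $y$. The prescribed metric $\phi_{mn}(y)$ moves the internal indices and defines $\nabla_m$, $\Delta=-\nabla^m\nabla_m$, $\mathring R_{mn}$ and $\mathring R$.

The *minimal model* is

$$
I=\kappa^2\!\int d^{4+d}X\sqrt{-G}\,\Big[R-\mathring R+\mathring R^{mn}\varphi_{mn}-\tfrac14\mu^2\varphi^{mn}\varphi_{mn}\Big].\tag{2}
$$

For $\mu=0$, this is the action of [3]. The new term is a mass term for some of the metric components only, as in Lorentz-violating massive gravity [10].

The *extended model* is

$$
I=\kappa^2\!\int d^{4+d}X\sqrt{-G}\,\Big[R-R(u)-g^{\mu\nu}H_\mu H_\nu-\tfrac14\big(\nabla^l\varphi^{mn}\nabla_l\varphi_{mn}+\mu^2\varphi^{mn}\varphi_{mn}\big)\Big],\tag{3}
$$

with $\mu>0$. Here, $R(u)$ is the scalar curvature of the fibre $x=\text{const}$, and

$$
H_\mu=\tfrac12u^{mn}\big(\partial_\mu u_{mn}-\mathcal L_{B_\mu}u_{mn}\big)
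$$

is its mean curvature, up to sign. Changing the coefficients of such terms is an idea of Hořava gravity, which has also been applied to extra dimensions [11].

Let $\tau=\varphi^m_m$ and $v_n=\nabla^m\varphi_{mn}$. Then

$$
R(u)=\mathring R-\mathring R^{mn}\varphi_{mn}+D\varphi+O(2),\qquad D\varphi\equiv\nabla^nv_n+\Delta\tau .\tag{4}
$$

The first variation of $R$ is likewise $-\mathring R^{mn}\varphi_{mn}$ plus a divergence. The brackets in (2) and (3) therefore vanish on $M^4\times B^d$, and their first variations are divergences. Hence $M^4\times B^d$ is an exact solution of both models. Both actions are exactly invariant under $x\to x'(x)$, $y\to\gamma(x)\cdot y$, with $\gamma(x)$ an isometry of $B^d$.

We write $(a,b)$ and $\|a\|$ for the $L^2$ product and norm on $B^d$, $\|a\|_1$ for the Sobolev $H^1$ norm, and $\bar a$ for the mean value. Free Greek indices in a quadratic form are contracted with $\eta^{\mu\nu}$. The positive constants $c$ and $C$ depend only on $\phi_{mn}$. For a vector field $Z$, we put $(\mathcal LZ)_{mn}=\nabla_mZ_n+\nabla_nZ_m$.

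Three standard facts about closed manifolds will be needed [12].

1. Every vector field splits orthogonally as $Z=Y+\nabla f$ with $\nabla\cdot Y=0$, and the splitting is bounded in $H^1$. The letter $Y$ will always denote a divergence-free field.
2. Korn's inequality $\|Z\|_1\le C\|\mathcal LZ\|$ holds for $Z$ orthogonal to the Killing vectors.
3. Every symmetric tensor splits orthogonally as $\varphi=\chi+\mathcal LU$, with $\nabla^m\chi_{mn}=0$ and $U$ orthogonal to the Killing vectors.

Commuting covariant derivatives also gives

$$
\tfrac14\|\mathcal LZ\|^2-\|\nabla\cdot Z\|^2=\|\nabla_{[m}Z_{n]}\|^2-\int\mathring R^{mn}Z_mZ_n ,\tag{5}
$$

$$
D\mathcal LZ=2\nabla_m(\mathring R^{mn}Z_n).\tag{6}
$$

## 3. Gravitons

Let $q_{MN}$ be the perturbation of $G_{MN}$, and $q$ its trace. The second-order part of $\sqrt{-G}R$ consists of the usual derivative terms and

$$
\mathring R^{MN}\big(q_{ML}q^L_N-\tfrac12qq_{MN}\big)+\mathring R\big(\tfrac18q^2-\tfrac14q_{MN}q^{MN}\big).
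$$

The other terms of (2) cancel all of this except $\mathring R^{MN}q_{ML}q^L_N$. The quadratic Lagrangian of the minimal model is thus

$$
\begin{aligned}
&-\tfrac14\nabla_Lq_{MN}\nabla^Lq^{MN}+\tfrac12\nabla_Lq_{MN}\nabla^Nq^{ML}-\tfrac12\nabla_Mq\,\nabla_Nq^{MN}+\tfrac14\nabla_Mq\nabla^Mq\\
&+\mathring R^{mn}q_{mL}q_n^L-\tfrac14\mu^2q_{mn}q^{mn}.
\end{aligned}\tag{7}
$$

Since the vacuum is a solution, we may identify the blocks of $q_{MN}$ with $h_{\mu\nu}$, $B_{\mu m}$ and $\varphi_{mn}$. Define

$$
k_\mu=\partial_\mu\varphi-\mathcal LB_\mu,\qquad F_{\mu\nu}(B)=\partial_\mu B_\nu-\partial_\nu B_\mu,\qquad h=h^\mu_\mu .
$$

Integrating (7) over $B^d$ and using (5), we obtain, with $\epsilon=1$,

$$
\begin{aligned}
L={}&L_2[h]+(\nabla\cdot B^\mu,\partial^\nu h_{\mu\nu}-\partial_\mu h)-\tfrac14\|F_{\mu\nu}(B)\|^2\\
&+\tfrac12(\tau,\partial^\mu\partial^\nu h_{\mu\nu}-\Box h)+\tfrac\epsilon2(h,D\varphi)\\
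&-\tfrac14\|k_\mu\|^2+\tfrac\epsilon4\|\operatorname{tr}k_\mu\|^2-\tfrac14Q(\varphi).
\end{aligned}\tag{8}
$$

Here, $L_2[h]$ is the massless four-dimensional Fierz–Pauli Lagrangian integrated over $B^d$, plus the mass term $-\frac14P(h,h)$, where

$$
P(a,b)=(a^{\mu\nu},\Delta b_{\mu\nu})-(a^\mu_\mu,\Delta b^\nu_\nu).\tag{9}
$$

The last form in (8) is $Q=Q_0+\mu^2\|\varphi\|^2$, with

$$
Q_0=\|\nabla\varphi\|^2+2(v,\nabla\tau)-\|\nabla\tau\|^2-\int\big(2\nabla_l\varphi_{mn}\nabla^n\varphi^{ml}+4\mathring R^{mn}\varphi_{ml}\varphi^l_n\big).\tag{10}
$$

To pass to the extended model, we subtract $\sqrt{-g}\sqrt u\,[R(u)-\mathring R+\mathring R^{mn}\varphi_{mn}]$. Its second-order part is $\frac12(h,D\varphi)-\frac14Q_0$. The first term follows from (4). The second follows by evaluating (8) on an $x$-independent $\varphi$ with $h_{\mu\nu}=B_\mu=0$. Moreover, $H_\mu=\frac12\operatorname{tr}k_\mu+O(2)$. The extended model is therefore given by (8) with

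$$
\epsilon=0,\qquad Q=\|\nabla\varphi\|^2+\mu^2\|\varphi\|^2.\tag{11}
$$

We decouple $h_{\mu\nu}$ in two steps. First, write

$$
B_\mu=A_\mu+\nabla\xi_\mu,\qquad\nabla\cdot A_\mu=0,\qquad h_{\mu\nu}=h'_{\mu\nu}+s_{\mu\nu},
$$

where $\bar\xi_\mu=0$ and $s_{\mu\nu}=\partial_\mu\xi_\nu+\partial_\nu\xi_\mu$. Up to total derivatives, the second term of (8) is $\frac12P(s,h)$, and the third is $-\frac14\|F(A)\|^2-\frac14P(s,s)$. The first line thus becomes $L_2[h']-\frac14\|F(A)\|^2$. In the second line, $h$ is replaced by $h'$, and the term $\epsilon(\partial\cdot\xi,D\varphi)$ is left over.

Next, define the functions $\psi=\psi[\varphi]$ and $\sigma=\sigma[\varphi]$ by

$$
3\Delta\psi=-\epsilon D\varphi,\qquad\bar\psi=-\tfrac12\bar\tau,\qquad\Delta\sigma=\tau+2\psi,\qquad\bar\sigma=0.\tag{12}
$$

Both sources have zero mean, so the solution exists and is unique. On $h'_{\mu\nu}=\eta_{\mu\nu}\psi+\partial_\mu\partial_\nu\sigma$, the variation of $L$ with respect to $h'$ equals

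$$
\tfrac12(\partial_\mu\partial_\nu-\eta_{\mu\nu}\Box)(2\psi-\Delta\sigma+\tau)+\tfrac12\eta_{\mu\nu}(3\Delta\psi+\epsilon D\varphi),
$$

which vanishes identically. The substitution

$$
h'_{\mu\nu}=t_{\mu\nu}+\eta_{\mu\nu}\psi+\partial_\mu\partial_\nu\sigma
$$

therefore completes the square. The remainder is half of the terms linear in $h'$, evaluated at $t=0$:

$$
\tfrac32(\partial_\mu\psi,\partial^\mu\tau)+\tfrac32\|\partial_\mu\psi\|^2-3\|\nabla\psi\|^2 .
$$

By (12), the term left over from the first step is $-3(\partial_\mu\psi,\nabla\cdot B^\mu)$. Collecting everything, we find

$$
L=L_2[t]-\tfrac14\|F_{\mu\nu}(A)\|^2-\tfrac14\Phi(\partial_\mu\varphi,B_\mu)-\tfrac14\mathcal E(\varphi),\tag{13}
$$

where, with $k=\varphi-\mathcal LZ$ and $\psi=\psi[\varphi]$,

$$
\begin{aligned}
\Phi(\varphi,Z)&=\|k\|^2-\epsilon\|\operatorname{tr}k\|^2-6(\psi,\operatorname{tr}k)-6\|\psi\|^2,\\
\mathcal E(\varphi)&=Q(\varphi)+12\|\nabla\psi\|^2 .
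\end{aligned}\tag{14}
$$

No curvature assumption has been used so far. Expanding $t_{\mu\nu}$ in eigenfunctions of $\Delta$, we obtain one massless graviton, and a Fierz–Pauli field with $m^2=\lambda$ for each eigenvalue $\lambda>0$.

## 4. Massless gauge fields

In this section and the next, we assume $\mathring R_{mn}>0$ for the minimal model, and nothing for the extended one.

The mixing of vectors and scalars is contained in

$$
\Phi(\varphi,Z)=\Phi(\varphi,0)+4(J,Z)+4\mathcal M(Z),\tag{15}
$$

where

$$
J=v-\nabla(\epsilon\tau+3\psi),\qquad\mathcal M(Z)=\tfrac14\|\mathcal LZ\|^2-\epsilon\|\nabla\cdot Z\|^2 .\tag{16}
$$

Killing vectors drop out of $\Phi$. We claim that, on their orthogonal complement, $\Phi$ has a unique stationary point $Z_*[\varphi]$.

In the extended model, $\psi$ is constant on $B^d$, and $\Phi=\|\varphi-\mathcal LZ\|^2+\frac32\|\bar\tau\|^2$. Hence $Z_*=U$, where $\varphi=\chi+\mathcal LU$.

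In the minimal model, $\mathcal M$ is indefinite. By (5), it is bounded in the norm $|Z|^2=\|Y\|_1^2+\|\nabla f\|^2$, and

$$
\mathcal M(Y)=\tfrac14\|\mathcal LY\|^2,\qquad\mathcal M(\nabla f)=-\int\mathring R^{mn}\nabla_mf\nabla_nf .\tag{17}
$$

Korn's inequality and $\mathring R_{mn}>0$ give, for the associated bilinear form,

$$
\mathcal M(Y+\nabla f,\,Y-\nabla f)=\mathcal M(Y)-\mathcal M(\nabla f)\ge c|Z|^2 .\tag{18}
$$

By the Lax–Milgram theorem, the equation $\mathcal M(Z,\cdot)=j$ then has a unique solution for every bounded functional $j$, with $|Z|$ bounded by a constant times the norm of $j$.

Equation (12) implies $\nabla\cdot J=0$, so that $(J,Z)=-\frac12(\varphi,\mathcal LY)$. Thus $Z_*=Y_*+\nabla f_*$ exists, and

$$
|Z_*|\le C\|\varphi\| .\tag{19}
$$

It satisfies $\Delta_HY_{*m}-2\mathring R_{mn}Z_*^n+J_m=0$, with $\Delta_H$ the Hodge Laplacian. This equation is elliptic for $Y_*$, and its divergence is elliptic for $f_*$. Hence $Z_*$ is smooth whenever $\varphi$ is.

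In both models, we now put

$$
\mathcal K(\varphi)=\Phi(\varphi,Z_*[\varphi]),\qquad B_\mu-\partial_\mu Z_*=Y_\mu+\nabla f_\mu .
$$

The shift does not change the field strength, and (13) separates completely:

$$
L=L_2[t]-\Big[\tfrac14\|F_{\mu\nu}(Y)\|^2+\mathcal M(Y_\mu+\nabla f_\mu)\Big]-\tfrac14\Big[\mathcal K(\partial_\mu\varphi)+\mathcal E(\varphi)\Big].\tag{20}
$$

The field $f_\mu$ carries no $x$-derivatives. On gradients, $\mathcal M$ is negative and coercive in the minimal model, and positive and coercive in the extended one. Completing the square turns $f_\mu$ into an auxiliary field, and leaves the mass form

$$
\mathcal M_*(Y)=\max_f\mathcal M(Y+\nabla f)\quad(\epsilon=1),\qquad\mathcal M_*(Y)=\min_f\mathcal M(Y+\nabla f)\quad(\epsilon=0).
$$

This form is bounded in $H^1$, and is unchanged when a Killing vector is added to $Y$. For $Y$ orthogonal to the Killing vectors,

$$
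\mathcal M_*(Y)\ge c\|Y\|_1^2 .\tag{21}
$$

For $\epsilon=1$, this follows by taking $f=0$. For $\epsilon=0$, it follows from Korn's inequality for $Y+\nabla f$ and the boundedness of the splitting.

By Rellich's theorem, $\mathcal M_*$ has a complete $L^2$-orthonormal set of eigenvectors and a discrete spectrum. Each normalized eigenvector $Y$ gives a vector field with $m^2=2\mathcal M_*(Y)$. The massless ones correspond exactly to the Killing vectors, and all the others are Proca fields with $m^2>0$.

## 5. Massive scalars

We shall show that, in terms of $\varphi=\chi+\mathcal LU$,

$$
0\le\mathcal K(\varphi)\le C\big(\|\chi\|^2+\|U\|^2\big),\tag{22}
$$

$$
\mathcal E(\varphi)\ge c\|\nabla\chi\|^2+(\mu^2-\mu_0^2)\|\varphi\|^2\tag{23}
$$

in the minimal model, with a constant $\mu_0$ depending only on $\phi_{mn}$.

We begin with the sign of $\mathcal K$. By (17), the function $f\mapsto\Phi(\varphi,Y_*+\nabla f)$ is concave, so its stationary value $\mathcal K(\varphi)$ is its maximum. Take $f=-\sigma/2$. Then $k=\varphi-\mathcal LY_*+\nabla\nabla\sigma$ has the trace $-2\psi$, and (14) gives

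$$
\mathcal K(\varphi)\ge\|k\|^2+2\|\psi\|^2\ge0 .\tag{24}
$$

This use of the Ricci condition is similar to that in the almost-Schur lemma of De Lellis and Topping [13].

For the upper bound, we treat the two parts of $\varphi$ separately. The map $\varphi\mapsto\psi$ is of order zero, so (15) and (19) give $\mathcal K(\chi)\le C\|\chi\|^2$.

The function $\psi_U=\psi[\mathcal LU]$ has zero mean. By (6), it satisfies $3\Delta\psi_U=-2\nabla_m(\mathring R^{mn}U_n)$. Multiplying by $\psi_U$ and using the Poincaré inequality, we find

$$
\|\psi_U\|_1\le C\|U\| .\tag{25}
$$

From the definition (14),

$$
\Phi(\mathcal LU,U+Z)=4\mathcal M(Z)-12(\nabla\psi_U,Z)-6\|\psi_U\|^2 .
$$

By (18) and (25), the stationary point obeys $|Z|\le C\|U\|$, whence $\mathcal K(\mathcal LU)\le C\|U\|^2$. A non-negative form satisfies $\mathcal K(\varphi)\le2\mathcal K(\chi)+2\mathcal K(\mathcal LU)$, and (22) follows.

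To prove (23), write $Q_0=(\varphi,\mathcal P\varphi)$ with $\mathcal P$ formally self-adjoint. Up to terms without derivatives, $-\frac14Q_0$ is the second-order part of $\int\sqrt uR(u)$. Thus $\mathcal P$ is twice the linearized Einstein tensor of $B^d$ plus algebraic terms. On $\mathcal LU$, the linearized Einstein tensor is the Lie derivative of the background one. Hence $\mathcal P\mathcal LU$ contains only $U$ and $\nabla U$, and Korn's inequality gives

$$
|Q_0(\varphi)-Q_0(\chi)|=|(2\chi+\mathcal LU,\mathcal P\mathcal LU)|\le C\|\varphi\|^2 .
$$

Commuting the derivatives in (10), and using $\nabla^m\chi_{mn}=0$, we have

$$
Q_0(\chi)=\|\nabla\chi\|^2-\|\nabla\operatorname{tr}\chi\|^2+O(\|\chi\|^2).
$$

The negative gradient term could not be compensated by any mass term. It is compensated by the term $12\|\nabla\psi\|^2$, which came from the mixing with the gravitons. Indeed, (12) gives

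$$
\nabla\operatorname{tr}\chi=-3\nabla\psi+3\nabla\psi_U .
$$

The inequality $|a+b|^2\le\frac43|a|^2+4|b|^2$ and (25) then yield

$$
\|\nabla\operatorname{tr}\chi\|^2\le12\|\nabla\psi\|^2+C\|\varphi\|^2 .
$$

Adding these estimates proves (23).

Now let $\mu>\mu_0$. The same estimates bound $\mathcal E$ from above, so $\mathcal E^{1/2}$ is a Hilbert norm equivalent to $\|\chi\|_1+\|U\|_1$. By (22) and Rellich's theorem, $\mathcal K$ is represented in this Hilbert space by a compact non-negative operator. There is consequently an $\mathcal E$-orthonormal basis $e_i$ with $\mathcal K(e_i,e_j)=z_i\delta_{ij}$ and $z_i\ge0$. With $\varphi=\sum s_i(x)e_i$, the scalar Lagrangian becomes

$$
-\tfrac14\sum_i\big(z_i\,\partial_\mu s_i\partial^\mu s_i+s_i^2\big).\tag{26}
$$

The fields with $z_i=0$ are auxiliary. The others are Klein–Gordon fields with a discrete spectrum, and

$$
m_i^2=1/z_i\ge c\,(\mu^2-\mu_0^2)>0 .
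$$

Together with sections 3 and 4, this proves (A).

In the extended model, the two forms are explicit:

$$
\mathcal K=\|\chi\|^2+\tfrac32\|\bar\tau\|^2\le\Big(1+\frac{3d}2\Big)\|\varphi\|^2,\qquad\mathcal E=\|\nabla\varphi\|^2+\mu^2\|\varphi\|^2 .
$$

Again, $\mathcal K$ is non-negative and compact with respect to $\mathcal E$. We obtain (26) with

$$
m_i^2\ge\frac{2\mu^2}{3d+2}\tag{27}
$$

for every topology and every metric of $B^d$. This proves (C).

## 6. Negative Ricci curvature

Could a different potential make the derivative couplings of (3) unnecessary? Consider any Lagrangian $\sqrt{-G}\,[R-V(u_{mn},y)]$. For $M^4\times B^d$ to be a solution, the external and internal field equations require

$$
V=\mathring R-\mathring R^{mn}\varphi_{mn}+O(2).
$$

The remaining freedom affects only $\mathcal E$ in (13). The scalars which do not mix with the vectors are those with $J=0$, or equivalently those orthogonal to all $\mathcal LY$. Their kinetic form is $\Phi(\varphi,0)$ with $\epsilon=1$, whatever $V$ is.

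If $\mathring R_{mn}\ge0$ and $J=0$, then (15), (17) and the calculation leading to (24) give

$$
\Phi(\varphi,0)\ge\Phi(\varphi,-\tfrac12\nabla\sigma)\ge0 .
$$

For the converse, take any smooth function $f$. Let $Y$, orthogonal to the Killing vectors, minimize the norm of

$$
\varphi=\nabla\nabla f+\mathcal LY .
$$

The minimum exists by Korn's inequality, and $\varphi$ has $J=0$ and $\tau=-\Delta f$. Orthogonality and integration by parts give

$$
\|\mathcal LY\|^2=-(\nabla\nabla f,\mathcal LY)=2\int\mathring R^{mn}Y_m\nabla_nf\le C\|f\|\,\|Y\|_1 ,
$$

so that $\|\mathcal LY\|\le C\|f\|$. Using (5), we also have

$$
\|\varphi\|^2-\|\tau\|^2=-\int\mathring R^{mn}\nabla_mf\nabla_nf-\|\mathcal LY\|^2 .
$$

Finally, $J=0$ implies $\|\varphi\|^2=(\varphi,\nabla\nabla f)=(\tau+3\psi,\tau)$. Substituting these relations in (14), we obtain

$$
\begin{aligned}
\Phi(\varphi,0)&=\int\mathring R^{mn}\nabla_mf\nabla_nf+\|\mathcal LY\|^2-6\|\psi\|^2\\
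&\le\int\mathring R^{mn}\nabla_mf\nabla_nf+C\|f\|^2 .
\end{aligned}\tag{28}
$$

Suppose that $\mathring R^{11}<0$ in some coordinate patch. Choose $f=a(y)\cos Ny^1$, with $a\not\equiv0$ supported in the patch. For large $N$, the last line of (28) is negative, and of order $N^2$. It is also additive over functions with disjoint supports. The kinetic form is therefore negative on an infinite-dimensional space, and (B) is proved.

On our vacuum, $\mathring R_{mn}\ge0$ is the null energy condition. Its connection with the stability of solids and fluids is known [14]. Statement (B) gives an exact form of this connection on a compact space, with the gravitational mixing included.

## 7. Einstein manifolds

Let us return to the minimal model, and take $\mathring R_{mn}=\rho\,\phi_{mn}$ with $\rho\ne0$. Now

$$
\mathcal M(Y+\nabla f)=\tfrac14\|\mathcal LY\|^2-\rho\|\nabla f\|^2 ,
$$

so (20) holds for either sign of $\rho$. The vector masses are $m^2=\lambda_H-2\rho$, where $\lambda_H$ are the eigenvalues of $\Delta_H$ on divergence-free fields.

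In terms of the Lichnerowicz Laplacian $\Delta_L$, equation (10) gives

$$
Q=(\varphi,\Delta_L\varphi)-2\|v\|^2+2(v,\nabla\tau)-\|\nabla\tau\|^2+(\mu^2-4\rho)\|\varphi\|^2 .\tag{29}
$$

On an Einstein manifold, $\Delta_L$ commutes with the trace, the divergence, $\mathcal L$ and the Hessian [12]. The forms thus split over its eigenspaces, and over the following three kinds of tensors.

Transverse traceless eigentensors, with eigenvalue $\lambda_L$, have $\mathcal K=\|\varphi\|^2$ and

$$
m^2=\lambda_L+\mu^2-4\rho .\tag{30}
$$

The tensors $\mathcal LY$ have $v=-(\Delta_H-2\rho)Y$, $\mathcal K=0$ and $\mathcal E=(\mu^2-2\rho)\|\varphi\|^2$. They are auxiliary for $\mu^2\ne2\rho$.

The remaining tensors are $\varphi_{mn}=a\phi_{mn}S+b\nabla_m\nabla_nS$, with $\Delta S=\lambda S$ and $\|S\|=1$. They have $J=0$. For $\lambda>0$,

$$
\tau=(da-\lambda b)S,\qquad v=[a+(\rho-\lambda)b]\nabla S,\qquad3\psi=[\rho b-(d-1)a]S .
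$$

Writing $\mathcal N=\|\varphi\|^2$, we find from (14) and (29)

$$
\begin{aligned}
\mathcal N&=da^2-2\lambda ab+\lambda(\lambda-\rho)b^2,\\
\mathcal K&=\tfrac{d+2}3\big[(d-1)a^2-2\rho ab\big]+\rho\big(\lambda-\tfrac23\rho\big)b^2,\\
\mathcal E&=\lambda\mathcal K+(\mu^2-4\rho)\mathcal N .
\end{aligned}\tag{31}
$$

The determinant of $\mathcal N-\nu\mathcal K$ has the overall factor $\frac13[(d-1)\lambda-d\rho]$. After removing it, we obtain

$$
m^2=\lambda+(\mu^2-4\rho)\nu,\qquad(d+2)\rho\,\nu^2-\big[(d+2)\lambda+2\rho\big]\nu+3\lambda=0 .\tag{32}
$$

By the Lichnerowicz–Obata theorem, the factor is positive except for the first harmonics of the round sphere. There, $\nabla\nabla S$ is proportional to $\phi S$, and only the root $\nu=3d/[(d+2)(d-1)]$ occurs. For $\lambda=0$, we have $\psi=-\tau/2$, and only $\nu=2/(d+2)$ occurs.

For $\rho>0$, all these roots are positive. The minimal model is therefore strictly stable if and only if

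$$
\mu^2>4\rho\qquad\text{and}\qquad\mu^2>4\rho-\lambda_L\ \text{ for all }\lambda_L .\tag{33}
$$

On traceless tensors of the unit sphere, $\Delta_L=\Delta+2d$. The exact condition for $S^d$ is thus $\mu^2>4(d-1)$, in every dimension.

For large $\lambda$, one root of (32) is $\nu=\lambda/\rho+O(1)$. Setting $\mu=0$, we find that the model of [3] contains a tower with

$$
m^2=-3\lambda+O(1)\tag{34}
$$

for either sign of $\rho$. Its modes grow exponentially, with unbounded rates. This proves (D).

At $\mu=0$, the constant mode obeys $\Box s=-8\rho s/(d+2)$, in agreement with equation (18) of [3]. It is described there and in [4] as stable. In the signature $(-,+,+,+)$, however, $\Box s=m^2s$, so this mode is also a tachyon when $\rho>0$.

When (33) holds, the tower with $\nu\approx\lambda/\rho$ has $m^2/\lambda\to\mu^2/\rho-3>1$. It therefore propagates along $B^d$ faster than light. On spheres, this can be avoided. Replace $\mu^2\varphi^{mn}\varphi_{mn}$ in (2) by

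$$
(4\rho-\delta)\varphi^{mn}\varphi_{mn}+\delta\,\tau^2 .
$$

Then (30) becomes $m^2=\lambda_L-\delta$, and the last line of (31) becomes $\mathcal E=\lambda\mathcal K+\delta(\|\tau\|^2-\mathcal N)$. The determinant now gives

$$
m^2=\lambda+\delta\Big[w\pm\sqrt{w^2+3w\lambda/\rho}\,\Big],\qquad w=\frac{d-1}{d+2},\tag{35}
$$

with only the upper sign for $\lambda=0$ and for the first harmonics. The lower branch satisfies $m^2\ge\lambda[1-3\delta/(2\rho)]$. For $0<\delta<2\rho/3$, every sphere is thus strictly stable, and $m^2/\lambda\to1$.

Formula (35) also provides a check. The value $\delta=2\rho$ reproduces, to second order, the flux energy density $\rho\det\phi/\det u$. On the unit $S^2$, we then get $m^2=\lambda+\frac12\pm\frac12\sqrt{1+12\lambda}$, which is the scalar spectrum of [5]. On the unit $S^4$, the mode $\lambda=10$ has $m^2=13-\sqrt{189}<0$, which is the quadrupole instability of [6].

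## 8. Covariantization

General covariance is restored by the method of [2, 3]. We introduce scalar fields $\Omega^A(X)$ which map spacetime diffeomorphically onto $M^4\times B^d$, and evaluate (2) or (3) on the metric

$$
G_{AB}=G_{MN}\frac{\partial X^M}{\partial\Omega^A}\frac{\partial X^N}{\partial\Omega^B}.
$$

In particular,

$$
\varphi_{mn}=G_{MN}\frac{\partial X^M}{\partial\Omega^m}\frac{\partial X^N}{\partial\Omega^n}-\phi_{mn}(\Omega),\tag{36}
$$

and all the vacuum tensors become functions of $\Omega^m$.

The action depends on $G_{MN}$ and $\Omega^A$ only through $G_{AB}$. The scalar field equations thus follow from the metric ones, and the gauge $\Omega^A=X^A$ loses nothing. The spectra found above are those of the covariant theories.

The minimal model is then Einstein gravity minimally coupled to scalars, with only their first derivatives in the action. The extended model contains higher derivatives of the scalars and a non-minimal coupling to curvature. It lies outside the class considered in section 6.

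## 9. Concluding remarks

We have shown that every closed connected Riemannian manifold with $d\ge2$ is the internal space of a strictly stable geometric σ-model. The massless fields are the graviton and the gauge fields of the isometry group, and there are no massless moduli. For positive Ricci curvature, a potential is sufficient. On Einstein manifolds that are not Ricci-flat, some modification of the action of [3] is necessary, and for $\rho>0$ we have found the exact threshold (33).

These results are classical and linear. We have not proved that the auxiliary fields remain non-dynamical in the interacting theory, or that the massless sector is an exact truncation. As in every geometric σ-model, the vacuum is built into the action, and nothing here protects it from quantum corrections.

Two questions about models with only a potential remain open. One is the borderline case of a non-negative but degenerate Ricci tensor. The other is whether a degenerate potential could turn auxiliary fields into Lagrange multipliers which remove the negative modes of section 6. The extended model is stable on the manifolds in question in either case.
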